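\documentclass[reqno,11pt]{amsart}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cfhat}{\widehat{\mathit{CF}}}
\newcommand{\ord}{\mathbf{o}}
\newcommand{\arcs}{\mathbf{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bsa}{\boldsymbol\alpha}
\newcommand{\bsb}{\boldsymbol\beta}
\newcommand{\bsg}{\boldsymbol\gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{stp}{Step}
\numberwithin{equation}{section}

\title{Spectral order from holomorphic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

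\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kutluhan, Mati\'c, Van Horn-Morris and
Wand that spectral order vanishes for overtwisted contact structures, is infinite
for Stein fillable ones, and can be computed on any supporting open book. The
proof uses ordinary triangle maps in place of an algorithm for nice diagrams. As
an application, we recover the behavior of spectral order under Legendrian surgery
and connected sum.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of the basic properties of
\emph{spectral order}. This invariant of a closed contact $3$-manifold $(M,\xi)$
was introduced by Kutluhan, Mati\'c, Van Horn-Morris and Wand \cite{KMVW} as a
refinement of the Ozsv\'ath--Szab\'o contact class \cite{OS2}. An open book
$(S,\phi)$ supporting $\xi$ and a collection $\arcs$ of disjoint arcs on $S$
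determine a filtered Heegaard Floer complex. A number
$o(S,\phi,\arcs)\in\Z_{\geq0}\cup\{\infty\}$ records when the contact generator
dies in its spectral sequence, and $\ord(M,\xi)$ is the least of these numbers.
For a basis of arcs $\e$, let $\e^m$ consist of $m$ parallel copies of each arc
of $\e$.

\begin{theorem}[{\cite[Theorem 1.1]{KMVW}}]\label{thm:main}
Let $(M,\xi)$ be a closed contact $3$-manifold.
\begin{itemize}
\item If $\xi$ is overtwisted, then $\ord(M,\xi)=0$.
\item If $\xi$ is Stein fillable, then $\ord(M,\xi)=\infty$.
\item For every open book $(S,\phi)$ supporting $\xi$ and every basis $\e$ of $S$,
we have $\ord(M,\xi)=o(S,\phi,\e^m)$ for all sufficiently large $m$.
\end{itemize}
\end{theorem}

The same argument gives the two companion results of \cite{KMVW}.

\begin{theorem}\label{thm:cobord}
Legendrian surgery does not decrease $\ord$. More generally, a Stein cobordism
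with concave end $(M_-,\xi_-)$ and convex end $(M_+,\xi_+)$ forces
$\ord(M_-,\xi_-)\leq\ord(M_+,\xi_+)$.
\end{theorem}

\begin{theorem}\label{thm:consum}
The spectral order of a contact connected sum is the smaller of the spectral
orders of its two summands.
\end{theorem}

We deduce these theorems from two inequalities. The first is
\begin{equation}\label{eq:A}
o(S,\phi\phi',\arcs)\geq\min\{o(S,\phi,\arcs),\,o(S,\phi',\arcs)\}.
\end{equation}
In the dual complex, $o>k$ means that the contact generator extends to a cycle
modulo $u^{k+1}$, where $u$ is the variable that records the filtration. The
triangle product of two such cycles is a third. This one observation takes the
place of the separate treatments of isotopies and of Legendrian surgery in
\cite{KMVW}.

The second inequality says that $o$ does not increase when an arc is cut in two
along a path to $\partial S$. It contains the \emph{triangle elimination} of
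\cite[\S3.3]{KMVW}, which is the hardest part of the original proof. There it is
proved by modifying the Sarkar--Wang algorithm \cite{SW} so as to make two
diagrams nice with a prescribed local form, and then matching their generators and
domains case by case. We use instead the usual map of an arc slide, with weights
corrected by the multiplicity at one marked point. That multiplicity is at most
one, so the map loses at most one step of the filtration. On the generators that
matter, a curve covering the marked point has $J_+\geq2$, which makes up the loss.

The filtration comes from Hutchings's version \cite[Appendix]{LW} of the algebraic
torsion of Latschev and Wendl, and was extended to manifolds with convex boundary
by Juh\'asz and Kang \cite{JK}. The plan of reducing to parallel copies of a
basis, the elementary Lemma~\ref{lem:arcs}, and the argument for
Proposition~\ref{prop:J} are from \cite{KMVW}; we prove again everything we take
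from that paper. The triangle product and its effect on the contact generator are
due to Baldwin \cite{Bal}. The realization of an arc slide by two handleslides
that preserve the contact generator is due to Honda, Kazez and Mati\'c
\cite[\S3.4]{HKM}. Multiplicity bounds at contact points like those of
Section~\ref{sec:fans} appear in \cite{HKM,Bal,KMVW2}, and weighting curves by
their branching is familiar from \cite{Ras,CHT}. To our knowledge, what is new is
the filtered inequality \eqref{eq:A} for a fixed arc collection and the proof of
Proposition~\ref{prop:cut}.

\subsection*{Organization}
\begin{itemize}\leftskip0.3in
\item[\bf Section \ref{sec:def}] We recall the definitions, restate them in the
dual complex, and treat overtwisted contact structures.
\item[\bf Section \ref{sec:choices}] We prove the two inequalities, along with
independence of the almost complex structure and of isotopies.
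\item[\bf Section \ref{sec:props}] We deduce Theorems \ref{thm:main},
\ref{thm:cobord} and \ref{thm:consum}.
\end{itemize}

\section{Definitions}\label{sec:def}

\subsection{Background}
Throughout, $\F=\Z/2\Z$, contact $3$-manifolds are closed and connected, pages are
connected, and $\tau_c$ is the right-handed Dehn twist about $c$. We use the
following facts about open books \cite{Gir,Etn}; see also \cite{LV} for the first.
Two open books supporting the same contact structure have a common positive
stabilization. A Stein fillable contact structure has a supporting open book whose
monodromy is a product of right-handed twists. Legendrian surgery on a knot
replaces a suitable supporting open book $(S,\phi)$ by $(S,\phi\tau_c)$. The
boundary connected sum of open books supports the contact connected sum.

An \emph{arc collection} is a finite set $\arcs=\{a_1,\dots,a_N\}$ of disjoint
properly embedded arcs in $S$. It is a \emph{basis} if it cuts $S$ into a disk. We
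allow collections that contain no basis. A \emph{push-off} of $\arcs$ is a nearby
collection $\{b_1,\dots,b_N\}$ in which the endpoints have moved in the direction
of the boundary orientation and $b_i$ crosses $a_i$ exactly once, at a point
$x_i$.

Let $\Sigma=S^+\cup S^-$ be the double of $S$, with upper half $S^+=S$ and lower
half $S^-=-S$. An \emph{open book pair} $(\bsa,\bsb)$ consists of two transverse
systems of $N$ disjoint circles in $\Sigma$, each circle meeting each half in one
arc, such that the upper half of $\bsb$ is a push-off of the upper half $\arcs$ of
$\bsa$. There is a basepoint in each component of the complement in $S^+$ of a
thin neighborhood of $\arcs$. The \emph{contact generator} is
$\x=\{x_1,\dots,x_N\}$. The pair associated to $(S,\phi,\arcs)$ has lower halves
$a_i$ for $\alpha_i$ and $\phi(b_i)$ for $\beta_i$ \cite[\S3.1]{HKM}. All domains
have multiplicity zero at the basepoints, so a second basepoint in a region
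changes nothing.

As in \cite{KMVW}, we work in the multipointed form of Lipshitz's cylindrical
setting \cite{Lip}. Given systems $\bsg^0,\dots,\bsg^r$ of $N$ circles, we
consider domains $D$ with \emph{inputs} $\y_1,\dots,\y_r$ and \emph{output} $\y$,
where $\y_j$ is a generator for $(\bsg^{j-1},\bsg^j)$ and $\y$ is one for
$(\bsg^0,\bsg^r)$. A diagram is \emph{admissible} if it has no nonzero periodic
domain $D\geq0$. For $r=1,2$, holomorphic curves are embedded surfaces
$Z\subset\Sigma\times P$, where $P$ is a disk with $r+1$ boundary punctures. We
quote four standard facts about admissible diagrams and generic almost complex
structures.

\begin{itemize}
\item[(F1)] \cite[\S\S8--10]{Lip} The differential $d$ counts strips of index one.
The continuation map $\Phi$ for a change of almost complex structure counts strips
of index zero, and the product counts triangles of index zero. The identities
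$d^2=0$, $d\Phi=\Phi d$ and
$d(\theta\cdot\theta')=d\theta\cdot\theta'+\theta\cdot d\theta'$ hold separately
for each total domain. Domains of curves are nonnegative. The zero domain counts
once in $\Phi$. An embedded bigon, or a disjoint union of $N$ embedded triangles,
with convex corners, counts once.

\item[(F2)] \cite[\S4, \S10.2]{Lip} The projection $Z\to P$ is an $N$-fold
branched cover. If $D$ is the domain of $Z$, with Maslov index $\mu$ and Euler
measure $e$, the total ramification is
\[\Delta(D)=N-\chi(Z)=\mu(D)-2e(D)+(r-1)N/2.\]

\item[(F3)] \cite[\S9.1]{OS1} Suppose $\bsg'$ comes from $\bsg$ by small
translations and one handleslide in the complement of the basepoints, so that each
$\gamma'_i$ meets $\gamma_i$ twice and misses the other circles of $\bsg$. Then
the differential on $\cfhat(\bsg,\bsg')$ vanishes. (This computation takes place
in the pair of pants and the thin bigons, so it does not depend on the rest of the
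surface or on the number of basepoints there.)

\item[(F4)] \cite{MOS} In a toroidal grid diagram, the differential counts
embedded rectangles whose interiors contain no basepoint and no point of the
input.
\end{itemize}

\subsection{The filtered chain complex}
A generator $\y$ for $(\bsg^j,\bsg^k)$ pairs the circles of the two systems, and
so determines a permutation $\sigma_\y$ of $\{1,\dots,N\}$. If $\sigma_\y$ has
$|\y|$ cycles, then $\ell(\y)=N-|\y|$ is the least number of transpositions with
product $\sigma_\y$. For $r=1,2$, put
\[J_+(D)=\Delta(D)+\ell(\y_1)+\dots+\ell(\y_r)-\ell(\y).\]
This is additive when a strip is glued to a strip or to a triangle.

\begin{lem}\label{lem:perm}
If $D$ is the domain of a holomorphic curve, then $J_+(D)$ is even and
nonnegative. Suppose moreover that $J_+(D)=0$ and that $\sigma_\y$ fixes $i$. Then
every $\sigma_{\y_j}$ fixes $i$, and $D=D'+D''$ with $D',D''\geq0$, where
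$\partial D'$ lies on the circles $\gamma_i^0,\dots,\gamma_i^r$ and $\partial D''$
lies on the remaining circles.
\end{lem}

\begin{proof}
Over each side of $P$, label each sheet of $Z\to P$ by the index of the circle on
which it lies. Passing a puncture changes the labels by the permutation of the
generator there. The monodromy around $\partial P$ is a product of
$\Delta=\Delta(D)$ transpositions. Composing from left to right, we get
\[\sigma_\y=t_1\cdots t_\Delta\,\sigma_{\y_1}\cdots\sigma_{\y_r},\]
where the orbits of the group generated by the transpositions $t_j$ correspond to
the components of $Z$. Expand each $\sigma_{\y_j}$ into $\ell(\y_j)$
transpositions. This writes $\sigma_\y$ as a product of $\ell(\y)+J_+(D)$
transpositions, which proves the first claim.

If $J_+(D)=0$, the product has minimal length, so each factor merges two cycles of
the preceding partial product. A fixed point $i$ of $\sigma_\y$ is then fixed by
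every factor. Hence the sheet labeled $i$ is a component of $Z$ and has the label
$i$ over every side. Take $D'$ to be its domain.
\end{proof}

Let $C(\bsg^0,\bsg^1)$ be the free $\F[u]$-module on the generators. We count each
curve with the weight $u^{J_+/2}$. By Lemma~\ref{lem:perm} and additivity, the
differential, continuation maps and product are defined over $\F[u]$ and satisfy
the identities in (F1).

\subsection{Domains near the contact generator}\label{sec:fans}
A \emph{fan} of index $i$ is a rectangle $Q_i\subset S^+$ that meets only the
circles $\gamma_i^0,\dots,\gamma_i^r$, each in one arc from its left side to its
right side. The arcs occur in the order $0,\dots,r$ from top to bottom on the left
side, and any two cross exactly once, at a point $x_i^{jk}$. For example, an arc
and $r$ successive push-offs form a fan. When every index has a fan, we write
$\x^{jk}=\{x_1^{jk},\dots,x_N^{jk}\}$. In the orientation conventions of
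\cite{HKM}, an input corner at $x_i^{jk}$, with $j<k$, lies in the left or right
quadrant, and an output corner lies in the top or bottom quadrant.

For a domain $D$, let $T$ and $B$ be its multiplicities along the top and bottom
sides of $Q_i$. Let $L_j$ and $R_j$ be its multiplicities between $\gamma_i^{j-1}$
and $\gamma_i^j$ on the left and right sides. Then, for $1\leq j\leq r$,
\begin{equation}\label{eq:fan}
L_j+R_j=T+B+[x_i^{j-1,j}\in\y_j]-[x_i^{0r}\in\y],
\end{equation}
where a bracket is $1$ if its statement holds and $0$ otherwise. For a periodic
domain both brackets are omitted. To see this, let $m_k$ be the jump of $D$ on
crossing $\gamma_i^k$ downwards. As we pass from left to right through an input
corner $x_i^{lk}$, with $l<k$, the jump $m_k$ rises by one and $m_l$ falls by one.
An output corner has the opposite effect, and nothing else changes the jumps. The
sum $m_j+\dots+m_r$ equals $B-L_j$ on the left side and $R_j-T$ on the right side,
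and \eqref{eq:fan} follows.

\begin{lem}\label{lem:fan}
Suppose that every index has a fan, and let $D\geq0$ have $T=B=0$ on every fan. If
$D$ is periodic, then $D=0$. If $D$ has output $\x^{0r}$, then its inputs are
$\x^{01},\dots,\x^{r-1,r}$ and it is supported in the interiors of the fans.
\end{lem}

\begin{proof}
In both cases \eqref{eq:fan} forces $L_j=R_j=0$, and in the second it also
determines the inputs. So the jumps of $D$ vanish where the circles leave the
fans. There are no corners outside the fans, so $D$ is locally constant there, and
hence zero. If $D$ is periodic, the jumps vanish inside the fans as well.
\end{proof}

Thus open book pairs are admissible. In the second case of the lemma, $D=0$ when
$r=1$. When $r=2$, $D$ is the union of the small triangles, one in each fan, which
has $J_+=0$ and counts once.

\subsection{Spectral order}
Let $(\bsa,\bsb)$ be an open book pair. In \cite{KMVW} the differential of
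$\cfhat(\Sigma,\bsb,\bsa)$ is written as $\partial_0+\partial_1+\cdots$, where
$\partial_l$ counts the curves from $\y$ to $\y'$ with
$\mu-2e+|\y|-|\y'|=2l$. The module $\cfhat(\Sigma,\bsb,\bsa)\otimes\F[t,t^{-1}]$
is given the differential $\widehat\partial=\sum_l t^{-l}\partial_l$ and the
filtration $\mathcal F^k$ by degree in $t$.

A half turn of the strip converts a curve from $\y$ to $\y'$ for $(\bsb,\bsa)$
into a curve from $\y'$ to $\y$ for $(\bsa,\bsb)$, and under this conversion
$\mu-2e+|\y|-|\y'|$ is our $J_+$. So, with $u=t^{-1}$, the complex $C(\bsa,\bsb)$
is the $\F[u]$-dual of $\mathcal F^0$. By Lemma~\ref{lem:fan},
$\widehat\partial\x=0$.

\begin{defn}[\cite{KMVW}]
The number $o(\bsa,\bsb)$ is the least $k\geq0$ such that $\x$ is zero on the page
$E^{k+1}$ of the spectral sequence, or $\infty$ if there is no such $k$. For the
pair associated to $(S,\phi,\arcs)$ we write $o(S,\phi,\arcs)$. The \emph{spectral
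order} $\ord(M,\xi)$ is the minimum of $o(S,\phi,\arcs)$ over all open books
supporting $\xi$, all arc collections containing a basis, and all generic almost
complex structures.
\end{defn}

Let $\eps\colon C(\bsa,\bsb)\to\F$ take an element to the constant term of its
coefficient of $\x$.

\begin{lem}\label{lem:dual}
We have $o(\bsa,\bsb)>k$ if and only if some $\theta\in C(\bsa,\bsb)$ satisfies
$\eps(\theta)=1$ and $d\theta\equiv0\pmod{u^{k+1}}$. Consequently, if there is an
$\F[u]$-linear chain map $C(\bsa,\bsb)\to C(\bsa',\bsb')$ that preserves $\eps$,
then $o(\bsa,\bsb)\leq o(\bsa',\bsb')$.
\end{lem}

\begin{proof}
The cycle $\x$ is zero in $E^{k+1}$ exactly when
$\x\in\widehat\partial\mathcal F^k+\mathcal F^{-1}$, that is, when $u^k\x$ is a
boundary in $\mathcal F^0/u^{k+1}\mathcal F^0$. This fails exactly when some
$\F$-linear functional on that quotient kills the boundaries and is $1$ on
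$u^k\x$. Every functional has the form
$c\mapsto(\text{coefficient of $u^k$ in }\langle\theta,c\rangle)$ with
$\theta\in C(\bsa,\bsb)$. It kills the boundaries if and only if
$d\theta\equiv0\pmod{u^{k+1}}$, and its value on $u^k\x$ is $\eps(\theta)$.
\end{proof}

In the next lemma, the two diagrams being compared are given the same almost
complex structure, away from any added handles.

\begin{lem}\label{lem:arcs}
\begin{enumerate}
\item[(a)] Deleting $\alpha_i$ and $\beta_i$ from an open book pair does not
decrease $o$. Indeed, the map $\mathrm{pr}_i$ that erases $x_i$ from the
generators containing it, and kills all others, is a chain map preserving $\eps$.
\item[(b)] Suppose that $\alpha_i$ and $\beta_i$ meet exactly twice and are core
circles of a thin annulus missing all other circles, as happens when $\phi$ is the
identity near $a_i$. Then deleting them does not change $o$. If this holds for all
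$i$, then $o=\infty$.
\item[(c)] Suppose that $S'$ is obtained by attaching $1$-handles to $S$ away from
$\partial\arcs$, and that $\phi'=\phi$ near $\arcs$. Then
$o(S',\phi',\arcs)=o(S,\phi,\arcs)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If the output of a curve contains $x_i$, then by \eqref{eq:fan} so does the
input, and the domain vanishes around $x_i$. The curve is therefore the trivial
strip at $x_i$ together with a curve for the smaller diagram, with the same $J_+$.
Every curve for the smaller diagram arises this way, since $x_i$ lies in one of
its basepointed regions.

(b) The boundary of the annulus lies in basepointed regions. So an index-one curve
whose input contains $x_i$ is either trivial at $x_i$, or consists of trivial
strips and one of the two bigons in the annulus. The bigons cancel. Hence adjoining
$x_i$ is a chain map preserving $\eps$, which gives the inequality opposite to
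(a). For $N=0$ the complex is $\F[u]$ with $d=0$, and $o=\infty$.

(c) The surface $\Sigma$ changes by tubes with feet in basepointed regions, so the
two complexes are the same.
\end{proof}

\begin{theorem}\label{thm:ot}
If $\xi$ is overtwisted, then $\ord(M,\xi)=0$.
\end{theorem}

\begin{proof}
Let $A$ be the annulus, $\tau$ the right-handed twist about its core, and $a$ a
spanning arc. The open book $(A,\tau^{-1})$ supports an overtwisted structure
$\xi_-$ on $S^3$. Its diagram for $\{a\}$ has three generators $x,y_1,y_2$, and
its only regions without a basepoint are two bigons, from $x$ to $y_1$ and to
$y_2$ \cite[\S3.1]{HKM}. So $dx=y_1+y_2$ and $dy_1=dy_2=0$, and
Lemma~\ref{lem:dual} gives $o(A,\tau^{-1},\{a\})=0$.

Every homotopy class of plane fields on $M$ contains exactly one overtwisted
structure up to isotopy \cite{Eli}, and summing with $\xi_-$ permutes these
classes. Hence $\xi=\xi'\#\xi_-$ for some $\xi'$, and $\xi$ is supported by a
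boundary connected sum $(S,\phi)$ with $(A,\tau^{-1})$ as a summand. Complete $a$
to a basis $\e$ of $S$. By Lemma~\ref{lem:arcs}(a) and (c),
$o(S,\phi,\e)\leq o(S,\phi,\{a\})=0$.
\end{proof}

\section{Dependence on choices}\label{sec:choices}

\subsection{Independence of almost complex structures}

\begin{prop}\label{prop:J}
The number $o(\bsa,\bsb)$ does not depend on the almost complex structure.
\end{prop}

\begin{proof}
The continuation maps in both directions preserve $\eps$ by Lemma~\ref{lem:fan}.
Apply Lemma~\ref{lem:dual}.
\end{proof}

In particular, $o$ depends only on the diffeomorphism type of the pointed diagram
with its contact generator.

\subsection{Products and isotopy independence}

\begin{prop}\label{prop:product}
Let $\bsg^0,\bsg^1,\bsg^2$ be systems in general position whose upper halves are
an arc collection and two successive push-offs. Then
\[o(\bsg^0,\bsg^2)\geq\min\{o(\bsg^0,\bsg^1),\,o(\bsg^1,\bsg^2)\}.\]
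\end{prop}

\begin{proof}
By Lemma~\ref{lem:fan}, the triple diagram is admissible and the product satisfies
$\eps(\theta\cdot\theta')=\eps(\theta)\eps(\theta')$. If $\theta$ and $\theta'$
are cycles modulo $u^{k+1}$, then so is $\theta\cdot\theta'$. Apply
Lemma~\ref{lem:dual}.
\end{proof}

\begin{prop}\label{prop:isotopy}
If the open book pairs $(\bsa,\bsb)$ and $(\bsa,\bsb')$ differ by an isotopy of
$\bsb$ supported in $S^-$, then $o(\bsa,\bsb)=o(\bsa,\bsb')$.
\end{prop}

\begin{proof}
A generic isotopy changes the diagram only by births and deaths of pairs of
intersection points. So we may assume that $\bsb'$ comes from $\bsb$ by moving a
short subarc $I$ of one circle $\beta_i$ slightly to one side.

Let $\bsg$ be a small translate of $\bsb'$ whose upper half is a push-off of that
of $\bsb'$, such that each $\gamma_l$ meets $\beta'_l$ exactly once more, in
$S^-$. For $l=i$ this second point can be put either before or after $I$. Choose
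it so that, along $I$, the circle $\gamma_i$ lies on the side of $\beta'_i$ facing
away from $\beta_i$. Then each $\gamma_l$ also meets $\beta_l$ exactly twice, and
$o(\bsb,\bsg)=\infty$ by Lemma~\ref{lem:arcs}(b). The pair $(\bsa,\bsg)$ is
diffeomorphic to $(\bsa,\bsb')$, so Proposition~\ref{prop:product} gives
$o(\bsa,\bsb')\geq o(\bsa,\bsb)$. The roles of $\bsb$ and $\bsb'$ can be
exchanged.
\end{proof}

Thus $o(S,\phi,\arcs)$ depends only on the mapping class of $\phi$. It is also
unchanged by isotopies of $\arcs$, including those that move endpoints, because
$o(S,\phi,f(\arcs))=o(S,f^{-1}\phi f,\arcs)$.

\begin{cor}\label{cor:product}
Inequality \eqref{eq:A} holds for all $\phi$, $\phi'$ and $\arcs$.
\end{cor}

\begin{proof}
Let $\mathbf b$ and $\mathbf c$ be successive push-offs of $\arcs$. Apply
Proposition~\ref{prop:product} with upper halves $\arcs,\mathbf b,\mathbf c$ and
lower halves $\arcs,\phi(\mathbf b),\phi\phi'(\mathbf c)$. The pair
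$(\bsg^1,\bsg^2)$ is the image of the pair for $(S,\phi',\mathbf b)$ under the
diffeomorphism that is the identity on $S^+$ and $\phi$ on $S^-$.
\end{proof}

\subsection{Cutting arcs}
Let $\delta$ be an embedded path from an interior point of an arc $a\in\arcs$ to
$\partial S$, otherwise disjoint from $\arcs$ and $\partial S$. A regular
neighborhood $H$ of $a\cup\delta$ is a hexagon with three sides on $\partial S$.
One of its other sides, $a_0$, is parallel to $a$, and we identify it with $a$.
The remaining two, $a_1$ and $a_2$, each follow one half of $a$ and then $\delta$.
To \emph{cut} $\arcs$ along $\delta$ is to replace $a_0$ by $a_1$ and $a_2$.

\begin{prop}\label{prop:cut}
If $\arcs'$ is obtained from $\arcs$ by a cut, then
$o(S,\phi,\arcs')\leq o(S,\phi,\arcs)$.
\end{prop}

\begin{proof}
Write
\[\arcs=\{a_0,a_3,\dots,a_N\},\quad \arcs'=\{a_1,a_2,a_3,\dots,a_N\},\quad
\arcs''=\{a_0,a_2,a_3,\dots,a_N\}.\]
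We pass from $\arcs'$ to $\arcs''$ by sliding $a_1$ over $a_2$, and then to
$\arcs$ by deleting $a_2$. We will show that the composite of the corresponding
maps is defined over $\F[u]$ and preserves $\eps$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[line width=10pt,gray!30] (9,1.45) .. controls (7.7,1.1) and (7.7,-1.1) .. (9,-1.45);
\draw[dashed] (0,-1.45) rectangle (4,1.45);
\draw[line width=2pt] (0,-1.8)--(0,1.8);
\draw[line width=2pt] (9,1)--(9,3);
\draw[line width=2pt] (9,-1)--(9,-3);
\draw[thick,red] (0,1.2)--(4,-1.2)--(4.5,-1.2)--(6.2,1.4)--(9,2.1);
\draw[thick,orange] (0,0.7)--(4,-0.1)--(4.4,-0.1)--(6.4,-1.35)--(9,-2.6);
\draw[thick,teal] (0,-0.1)--(4,0.7)--(4.6,0.7)--(6.6,-0.9)--(9,-2.1);
\draw[thick,blue] (0,-1.2)--(4,1.2)--(6.2,1.9)--(9,2.6);
\node[left] at (0,1.25) {$\gamma_1^0$};
\node[left] at (0,0.65) {$\gamma_1^1$};
\node[left] at (0,-0.1) {$\gamma_1^2$};
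\node[left] at (0,-1.2) {$\gamma_1^3$};
\node at (2,-1.1) {$Q_1$};
\node at (8.05,0) {$Q_2$};
\node at (4.35,1) {\small$R_3$};
\node at (4.3,-0.65) {\small$R_1$};
\node at (6.6,2.45) {along $a_0$};
\node at (6.5,-2.1) {along $a_1$};
\fill (6.8,0.25) circle (1.5pt) node[right] {$p$};
\fill (2,1.9) circle (1.5pt) node[right] {$z$};
\fill (2,-1.9) circle (1.5pt) node[right] {$z$};
\fill (8.9,0) circle (1.5pt) node[right] {$z$};
\end{tikzpicture}
\caption{The four systems near $H\subset S^+$. Heavy segments lie on $\partial S$,
the shaded band is the fan along $a_2$, and $z$ marks basepointed regions.}
\label{fig:slide}
\end{figure}

\begin{stp}[The diagram]
We define four systems $\bsg^0,\dots,\bsg^3$; see Figure~\ref{fig:slide}. For
$i\geq2$, the upper halves of $\gamma_i^0,\dots,\gamma_i^3$ are $a_i$ and three
successive push-offs, forming a fan $Q_i$.

The four arcs of index $1$ lie in $H$. They start at the end of $a$ from which,
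walking into $S$, one sees $\delta$ on the right. We name $a_1$ and $a_2$ so that
$a_1$ starts at this end. The four arcs first form a fan $Q_1$, with its top side
along $a_0$ and its bottom side along $a_1$. They leave it in the order $3,2,1,0$
from top to bottom. Next $\gamma_1^0$ moves up across $\gamma_1^1$ and
$\gamma_1^2$. Finally $\gamma_1^3$ and $\gamma_1^0$ follow $a_0$, while
$\gamma_1^2$ and $\gamma_1^1$ follow $a_1$.

For the lower halves, use the same arcs for $\bsg^0$ and $\bsg^1$, and their
images under $\phi$ for $\bsg^2$ and $\bsg^3$. Remove the two crossings of
$\gamma_1^0$ with $\gamma_1^1$ in $S^-$ by an isotopy, and perturb to general
position. Put a basepoint in each component of
$S^+\smallsetminus(H\cup Q_2\cup\dots\cup Q_N)$. Up to isotopy in $S^-$, the pair
$(\bsg^1,\bsg^2)$ is then the open book pair for $\arcs'$, and $(\bsg^0,\bsg^3)$
is the one for $\arcs''$. The pairs $(\bsg^0,\bsg^1)$ and $(\bsg^2,\bsg^3)$ are
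handleslide diagrams as in (F3), with the doubled hexagon as the pair of pants.

Mark a point $p\in H$ in the region between $\gamma_1^0$, $\gamma_1^2$ and $Q_2$.
It is not a basepoint, and we write $n_p$ for the multiplicity there. The side of
$Q_2$ facing $H$ borders this region. All other top and bottom sides of fans
border basepointed regions. Three paths join $p$ to basepoints:
\begin{equation}\label{eq:paths}
\parbox{0.8\textwidth}{one crosses only $\gamma_1^0$ and $\gamma_1^3$, one crosses
only $\gamma_1^1$ and $\gamma_1^2$, and one crosses only circles of index $2$.}
\end{equation}

Let $D\geq0$ be a domain for the four systems that is periodic or has first input
$\x^{01}$, and let $R_1,R_3$ be its multiplicities on the right side of $Q_1$. It
has no corner at the two crossings to the right of $Q_1$. So along the first path,
traveling toward $p$, it jumps by $R_3$ across $\gamma_1^3$ and by $-R_1$ across
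$\gamma_1^0$. Hence $n_p(D)=R_3-R_1$. Since $T=B=0$ on $Q_1$, identity
\eqref{eq:fan} gives
\begin{equation}\label{eq:np}
n_p(D)\leq1,\quad\text{and}\quad
n_p(D)=0\ \text{ if $D$ is periodic or has output $\x^{03}$}.
\end{equation}
When $n_p(D)=0$ we have $T=B=0$ on every fan, so Lemma~\ref{lem:fan} applies. In
particular, the diagram is admissible.
\end{stp}

\begin{stp}[The chain map]
Extend scalars to $\F[u,u^{-1}]$, and count every strip and triangle for these
systems with the corrected weight
\[u^{J_+/2-n_p}.\]
The exponent is additive, so the identities in (F1) still hold. By
\eqref{eq:paths}, $n_p$ vanishes on domains for $(\bsg^1,\bsg^2)$ and for
$(\bsg^0,\bsg^3)$, so the correction does not change these two complexes.

The corrected differentials for $(\bsg^0,\bsg^1)$ and $(\bsg^2,\bsg^3)$ vanish.
Indeed, in either diagram the periodic domains are generated by differences of two
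thin bigons, which have $e=n_p=0$, and by the pair of pants, which has $e=-1$ and
$n_p=1$. Two index-one domains with the same input and output differ by a periodic
domain, so their exponents differ by $-e-n_p=0$. The cancellation in (F3)
therefore persists.

In particular $\x^{01}$ and $\x^{23}$ are cycles, and
\[F(\theta)=\mathrm{pr}_2\bigl(\x^{01}\cdot(\theta\cdot\x^{23})\bigr)\]
is a chain map over $\F[u,u^{-1}]$ from the complex of $\arcs'$ to the complex of
$\arcs$.
\end{stp}

\begin{stp}[No negative powers occur]
A term of $F(\y)$ comes from two holomorphic triangles. The first has domain
$D_1$, inputs $\y,\x^{23}$ and output $\y'$. The second has domain $D_2$, inputs
$\x^{01},\y'$ and an output $\y''$ containing $x_2^{03}$. The exponent of $u$ in
this term is
\[\tfrac12J_+(D_1)+\tfrac12J_+(D_2)-n_p(D),\qquad D=D_1+D_2.\]
By Lemma~\ref{lem:perm} and \eqref{eq:np}, it can be negative only if
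$J_+(D_1)=J_+(D_2)=0$. Suppose this is so. The permutation of $\y''$ fixes $2$.
Apply Lemma~\ref{lem:perm} to $D_2$, which shows that the permutation of $\y'$
fixes $2$, and then to $D_1$. We obtain $D=D'+D''$ with $D',D''\geq0$, where
$\partial D'$ lies on circles of index $2$ and $\partial D''$ lies on the other
circles. Both summands vanish at the basepoints. The first path in
\eqref{eq:paths} gives $n_p(D')=0$, and the third gives $n_p(D'')=0$. So the
exponent is zero. Thus $F$ is defined over $\F[u]$.
\end{stp}

\begin{stp}[The contact generator]
Now suppose that $\y''=\x^{03}$. By \eqref{eq:np} and Lemma~\ref{lem:fan},
$\y=\x^{12}$ and $D$ is supported in the interiors of the fans. Since $D_1$ and
$D_2$ are nonnegative, so is each of them. Each is therefore the union of the
small triangles of its triple diagram, and $\y'=\x^{13}$. This configuration
counts once, with exponent zero. Hence $F$ preserves $\eps$, and
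Lemma~\ref{lem:dual} completes the proof.\qedhere
\end{stp}
\end{proof}

\section{Properties of $\ord$}\label{sec:props}

Let $o(S,\phi)$ be the minimum of $o(S,\phi,\arcs)$ over all arc collections. It
depends only on the diffeomorphism type of the open book, and by
Corollary~\ref{cor:product},
\begin{equation}\label{eq:monoid}
o(S,\phi\phi')\geq\min\{o(S,\phi),\,o(S,\phi')\}.
\end{equation}

\begin{prop}\label{prop:basis}
For every basis $\e$ of $S$, we have $o(S,\phi,\e^m)=o(S,\phi)$ for all large $m$.
\end{prop}

\begin{proof}
Let $K$ be a bouquet of circles in the interior of $S$, with one circle for each
arc of $\e$, crossing that arc once and missing the others. Cutting $S$ along $K$
leaves a union of annuli, each with one boundary circle on $\partial S$. Choose
$\arcs$ realizing $o(S,\phi)$, transverse to $K$ and missing its vertex. We may
isotope $\phi$ to be supported close to $K$. By Lemma~\ref{lem:arcs}(b), we may
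then delete the arcs that miss $K$.

Now $K$ divides the arcs into segments that run from $K$ to $\partial S$ and
\emph{returning} segments, which have both ends on $K$. A returning segment cuts a
disk off its annulus. If there are any, choose one whose disk is maximal. It can
be joined to $\partial S$ by a path in the annulus that misses the rest of
$\arcs$. Cutting along this path replaces it by two segments of the first kind,
and does not increase $o$, by Proposition~\ref{prop:cut}.

When no returning segments remain, every arc crosses $K$ exactly once. The
collection is then isotopic to a subcollection of $\e^m$ for any
$m\geq|\arcs\cap K|$. By Lemma~\ref{lem:arcs}(a),
$o(S,\phi,\e^m)\leq o(S,\phi)$, and the opposite inequality holds by definition.
\end{proof}

\begin{lem}\label{lem:handle}
If $S'$ is obtained from $S$ by attaching $1$-handles and $\phi$ is extended by
the identity, then $o(S',\phi)=o(S,\phi)$.
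\end{lem}

\begin{proof}
Choose a basis $\e$ of $S$ that avoids the feet of the handles, and add their
cocores to get a basis $\e'$ of $S'$. By Lemma~\ref{lem:arcs}(b) and (c),
$o(S',\phi,(\e')^m)=o(S',\phi,\e^m)=o(S,\phi,\e^m)$. Take $m$ large.
\end{proof}

\begin{prop}\label{prop:twist}
For every simple closed curve $c\subset S$, we have $o(S,\tau_c)=\infty$. Hence
$o(S,\phi\tau_c)\geq o(S,\phi)$ for every $\phi$, and $o(S,\phi)=\infty$ if $\phi$
is a product of right-handed twists.
\end{prop}

\begin{proof}
First consider the annulus $(A,\tau)$ with $m$ parallel spanning arcs. Straighten
the arcs $\tau(b_j)$ relative to their endpoints. Because of the direction of the
push-off, $\tau(b_j)$ winds slightly less than once around $A$. It misses $a_j$
and meets every other $a_i$ once. So each $\alpha_i$ meets each $\beta_j$ exactly
once, and the diagram is an $m\times m$ grid on the torus. The points $x_i$ lie on
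a diagonal, and the basepoints occupy the $m$ squares along it.

For $i\neq j$, the four circles through $x_i$ and $x_j$ cut the torus into four
rectangles. Two contain basepoints. The other two have no basepoint and no point
of $\x$ in their interiors. They go from $\x$ to the same generator and both have
$J_+=0$, so they cancel. By (F4), $d\x=0$. Lemma~\ref{lem:dual} and
Proposition~\ref{prop:basis} give $o(A,\tau)=\infty$.

If every component of $S\smallsetminus c$ meets $\partial S$, then $S$ is obtained
from an annular neighborhood of $c$ by attaching $1$-handles, and
Lemma~\ref{lem:handle} gives $o(S,\tau_c)=\infty$. Otherwise $c$ bounds a
subsurface. By the chain relation, $\tau_c$ is then a product, possibly empty, of
right-handed twists about nonseparating curves. Since $o(S,\mathrm{id})=\infty$ by
Lemma~\ref{lem:arcs}(b), this case and the remaining claims follow from
\eqref{eq:monoid}.
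\end{proof}

\begin{prop}\label{prop:stab}
If $(S',\phi\tau_c)$ is a positive stabilization of $(S,\phi)$, then
$o(S',\phi\tau_c)=o(S,\phi)$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:twist} and Lemma~\ref{lem:handle} give
$o(S',\phi\tau_c)\geq o(S',\phi)=o(S,\phi)$.

For the converse, choose a basis $\e$ of $S$ that misses the arc $c\cap S$ and the
feet of the new handle. To do so, take a basis for each component of the
complement of the arc, and add a parallel copy of the arc if it is nonseparating.
Then $\phi\tau_c=\phi$ near $\e^m$. For large $m$, Lemma~\ref{lem:arcs}(c) and
Proposition~\ref{prop:basis} give
\[o(S',\phi\tau_c)\leq o(S',\phi\tau_c,\e^m)=o(S,\phi,\e^m)=o(S,\phi).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement is Theorem~\ref{thm:ot}. By Proposition~\ref{prop:stab} and
the existence of common stabilizations, $o(S,\phi)$ is the same for all open books
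supporting $\xi$. By Proposition~\ref{prop:basis}, it is attained by $\e^m$ for
large $m$, and this collection contains a basis. Hence
\begin{equation}\label{eq:final}
\ord(M,\xi)=o(S,\phi)=o(S,\phi,\e^m)\qquad\text{for all large }m,
\end{equation}
which is the third statement. If $\xi$ is Stein fillable, take $\phi$ to be a
product of right-handed twists. Proposition~\ref{prop:twist} then gives the second
statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consum}]
Let $(S_1,\phi_1)$ and $(S_2,\phi_2)$ support the summands, and let $S$ be the
boundary connected sum of the pages. Then $(S,\phi_1\phi_2)$ supports the
connected sum, and $S$ is obtained from either $S_i$ by attaching $1$-handles. By
\eqref{eq:monoid} and Lemma~\ref{lem:handle},
$o(S,\phi_1\phi_2)\geq\min_i o(S_i,\phi_i)$. Using arc collections contained in
one $S_i$, Lemma~\ref{lem:arcs}(c) gives the opposite inequality. Apply
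\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cobord}]
The first claim follows from Proposition~\ref{prop:twist} and \eqref{eq:final}.
The convex end of a Stein cobordism is obtained from the concave end by connected
sums with the standard $S^1\times S^2$, followed by Legendrian surgeries
\cite{CE}. Since the standard $S^1\times S^2$ is Stein fillable, these sums do not
change $\ord$, by Theorems~\ref{thm:main} and \ref{thm:consum}.
\end{proof}

\end{document}
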